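\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\proofof}[1]{\par\bigskip\noindent$\bullet$ \ {\bf Proof of #1}\par\smallskip\noindent}

\begin{document}
\title{On model completeness of deeply ramified fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove that the maximal abelian extension of $\Q_p$ is not model complete, even if all of its elements are named. More generally, a deeply ramified algebraic extension of $\Q_p$, with its valuation and with constants for its elements, is model complete if and only if its absolute Galois group is small. The same criterion holds for perfect algebraic extensions of $\F_p((t))$. In all of these fields, a diophantine set meets either finitely many or all Kummer, respectively Artin--Schreier, classes. The proofs rest on an embedding theorem for henselian fields which may have defect.
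\end{abstract}

\section{Introduction}

Ax and Kochen [AK] and Ershov [E] showed that $\Q_p$ is model complete. Their results have been extended to finitely ramified henselian fields, such as the maximal unramified extension of $\Q_p$ (see [DM], [ADJ]). Much less is known under infinite ramification. The standard test case is the maximal abelian extension $\Q_p^{\rm ab}$, whose model theory is a long-standing problem (see the surveys [M], [Ko]). To our knowledge, it has not been decided whether this field is model complete. We will show that it is not.

We say that a valued field $K$ is {\bf model complete with constants} if its complete theory, in the language of valued fields with a constant for each element of $K$, is model complete. Adding constants preserves model completeness, so this is the weakest form of the property.

\begin{theorem}\label{Tab}
Let $K$ be a Galois extension of a finite extension of $\Q_p$, with Galois group abelian or a $p$-adic Lie group. Then $K$ is model complete with constants if and only if it is finitely ramified. If $K$ is infinitely ramified, then it is not model complete in the language of rings either, with or without constants. This applies to $\Q_p^{\rm ab}$ and to $\Q_p(\mu_{p^\infty})$.
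\end{theorem}

The finitely ramified case follows from the results just quoted. The other case is an instance of a general criterion. We write $vK$ for the value group and $Kv$ for the residue field of $(K,v)$, and consider the following condition:

\smallskip\noindent
{\bf (P)} \ $K$ is a perfect henselian field of rank 1 whose completion is perfectoid, $Kv$ is algebraic over $\F_p$, and $vK$ has finite rational rank.

\smallskip\noindent
It is satisfied by the algebraic extensions of $\Q_p$ which are deeply ramified in the sense of [CG] (see [GR], \S6.6). It is also satisfied by the perfect algebraic extensions of $\F_p((t))$, and by the completions of all these fields.

The absolute Galois group $G_K$ of a perfect field $K$ is called {\bf small} if $K$ has only finitely many extensions of each degree. We denote by $\RV(K)=K^\times/(1+\m_K)$ the group of {\bf leading terms}, where $\m_K$ is the valuation ideal.

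\begin{theorem}\label{Tsmall}
Assume that $K$ satisfies {\rm (P)}. Then $K$ is model complete with constants if and only if $G_K$ is small.

If $G_K$ is not small, then there are elementary extensions $K\prec K_1\prec K_2$ and a valued field embedding $j:K_1\to K_2$ over $K$ such that $j$ induces the inclusion $\RV(K_1)\subseteq\RV(K_2)$, but $j(K_1)$ is not relatively algebraically closed in $K_2$.
\end{theorem}

By the second assertion, model completeness cannot be restored by naming definable relations on the residue field and the value group. This applies, for instance, to the perfect hull of $\F_p((t))$, where the elements $t^{-n}$ with $n>0$ prime to $p$ give infinitely many Artin--Schreier extensions.

For tame fields, the positive part of Theorem~\ref{Tsmall} follows from Kuhlmann's Ax--Kochen--Ershov principles [K3]. But the theorem also covers fields with defect. Take the fixed field of a nontrivial element of the wild inertia group of $\Q_p^{\rm ab}$. It satisfies (P) and has procyclic absolute Galois group, while all of its finite extensions are immediate.

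The closest earlier work on fields with defect is that of Kartas [Ka] on tilting, and that of Jahnke and Kartas [JK], continued in [JS]. The principles proved in [JK] reduce elementarity of an extension of perfectoid fields to elementarity for the value groups and for the valuation rings modulo a pseudo-uniformizer. Theorem~\ref{Tsmall} shows that these quotient rings cannot be replaced by the residue fields, even for models of one complete theory.

The failure of model completeness can be seen in a single set. Call a subset of $K$ {\bf diophantine} if it is existentially definable with parameters in $(K,v)$. For a field $M$ we set
\[Q(M)=M^\times/M^{\times p}\quad\mbox{or}\quad Q(M)=M/\{y^p-y\mid y\in M\}\;,\]
according to whether the characteristic of $M$ is $0$ or $p$.

\begin{theorem}\label{Tdioph}
Assume that $K$ satisfies {\rm (P)}, and let $D\subseteq K^\times$ be diophantine. Then the image of $D$ in $Q(K)$ is either finite or all of $Q(K)$. In particular, the elements of $\Q_p^{\rm ab}$ which are not $p$-th powers do not form a diophantine set.
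\end{theorem}

In a finite extension of $\Q_p$ the complement of the $p$-th powers is diophantine, because $Q(K)$ is finite. It is also diophantine in every number field, by the theorems of Poonen [P] and of Colliot-Th\'el\`ene and Van Geel [CV].

\medskip
All of these results will be derived from an embedding theorem, for which we need two definitions. A valued field $K$ of residue characteristic $p>0$ has {\bf small traces} if it is perfect and henselian, $vK$ is nontrivial and $p$-divisible, and the following holds: for every finite extension $K'|K$ and every positive $\varepsilon\in vK$ there is $\theta\in K'$ with
\begin{equation}\label{trace}
\Tr_{K'|K}\theta=1\qquad\mbox{and}\qquad v\theta>-\varepsilon\;.
\end{equation}
There is no condition on the rank. For valued fields $A$ and $B$, an {\bf RV-embedding} is a group homomorphism $\RV(A)\to\RV(B)$ which restricts to an embedding of residue fields and induces an embedding of ordered value groups. Algebraic closures are denoted by a tilde.

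\begin{theorem}\label{Temb}
Let $K$ have small traces, and let $N$ be a perfect henselian extension of $K$ such that

{\rm (E1)} \ $K$ is relatively algebraically closed in $N$,

{\rm (E2)} \ $vN/vK$ is torsion free and divisible,

{\rm (E3)} \ $Nv|Kv$ is regular, and $Nv\cdot\widetilde{Kv}$ is algebraically closed.

\noindent
Take an $|N|^+$-saturated elementary extension $K^*$ of $K$. Then every RV-embedding $\iota:\RV(N)\to\RV(K^*)$ over $\RV(K)$ is induced by a valued field embedding $N\to K^*$ over $K$.
\end{theorem}

As in [K3], we embed $N$ in steps of transcendence degree 1. Over an algebraically closed base field, each step is governed by Kuhlmann's theorems on stability and henselian rationality, which are stated in [K1] and proved in [K2] and [K4]. They show that the possible embeddings form a disc. The Galois group acts on this disc, and we find a fixed point by averaging with the weights $\theta$ of (\ref{trace}). This use of traces goes back to Tate [Ta]. In rank 1, Temkin [Te] has used deep ramification in a related way, to descend generators of one-dimensional fields.

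Our method requires small traces. It says nothing about $\F_p((t))$ itself, and it leaves the following case undecided.

\smallskip\noindent
{\bf OPEN PROBLEM:} \ Is the maximal tamely ramified extension of $\Q_p$ model complete with constants?

\smallskip
Section~\ref{Sprel} collects the tools. In Section~\ref{Sone} we treat function fields of transcendence degree 1, and in Section~\ref{Semb} we deduce Theorem~\ref{Temb}. The remaining theorems are proved in Section~\ref{Smain}.

\section{Preliminaries from valuation theory}\label{Sprel}

All valued fields will have residue characteristic $p>0$. The valuation ring of $K$ is denoted by $\cO_K$, its henselization by $K^h$, and the class of $a\in K^\times$ in $\RV(K)$ by $\rv a$. The valuation of a henselian field is always extended to its algebraic closure.

A finite extension of a henselian field $K$ is interpretable in $K$ as a valued field. It therefore inherits saturation from $K$, and statements about it are statements about $K$ with parameters.

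\subsection{Leading terms}

The group $\RV(K)$ is an extension of $vK$ by $(Kv)^\times$. Hence it has no $p$-torsion, and it is $p$-divisible if $Kv$ is perfect and $vK$ is $p$-divisible.

\begin{lemma}\label{sum}
Let $\iota:\RV(A)\to\RV(B)$ be an RV-embedding. Take $a,b\in A^\times$ with $v(a+b)=\min\{va,vb\}$, and $a',b'\in B^\times$ with $\rv a'=\iota\rv a$ and $\rv b'=\iota\rv b$. Then $\rv(a'+b')=\iota\rv(a+b)$.
\end{lemma}
\begin{proof}
We may assume that $va\le vb$. The residue of $1+b/a$ is nonzero, and $\iota$ sends it to the residue of $1+b'/a'$. Now multiply by $\rv a$.
\end{proof}

\begin{lemma}\label{inv}
Let $M$ be perfect and henselian, with $\RV(M)$ $p$-divisible. Then every element of $\RV(\tilde M)$ which is fixed by $G_M$ lies in $\RV(M)$.
\end{lemma}
\begin{proof}
Suppose that all conjugates of $a\in\tilde M^\times$ have the same leading term. Let $n$ be their number and $q$ the largest power of $p$ dividing $n$. Let $e\in M$ be their $q$-th elementary symmetric function. Then $e/a^q$ has residue $\binom{n}{q}$, which is prime to $p$. So $(\rv a)^q\in\RV(M)$. This element has a $q$-th root in $\RV(M)$, and $q$-th roots in $\RV(\tilde M)$ are unique.
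\end{proof}

\subsection{Small traces}

\begin{lemma}\label{Ptr}
Assume that $K$ satisfies {\rm (P)}. Then every elementary extension of $K$ has small traces, and the $p$-cohomological dimension of $G_K$ is at most $1$.
\end{lemma}
\begin{proof}
Let $\hat K$ be the completion. Since $K$ is perfect and henselian, completion identifies the finite extensions of $K$ with those of $\hat K$. We use three facts about perfectoid fields ([Sch], Lemma~3.2, Theorem~3.7 and Proposition~5.23; see also [GR], \S6.6):
\begin{itemize}
\item the value group is $p$-divisible;
\item $G_{\hat K}$ is the absolute Galois group of a field of characteristic $p$;
\item for every finite extension $\hat K'|\hat K$, the trace of $\cO_{\hat K'}$ contains $\m_{\hat K}$.
\end{itemize}
The second fact gives the bound on the cohomological dimension ([Se], II.2.2).

Given $K'$ and $\varepsilon$, the third fact yields $b\in\cO_{\hat K'}$ with $v(\Tr b)<\varepsilon$. By density we can take $b\in\cO_{K'}$. Then $\theta=b/\Tr b$ satisfies (\ref{trace}). For each fixed degree $[K':K]$ the trace condition is a first order statement, so it passes to elementary extensions. So do the other conditions in the definition.
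\end{proof}

\begin{lemma}\label{approx}
Let $K$ have small traces, and let $K_1|K$ be finite. Take $c\in\tilde K$ and $\gamma\in v\tilde K$ such that $v(\sigma c-c)\ge\gamma$ for all $\sigma\in G_{K_1}$. Then for every $\gamma'<\gamma$ in $v\tilde K$ there is $y\in K_1$ with $v(y-c)>\gamma'$.
\end{lemma}
\begin{proof}
As $vK$ is $p$-divisible, it contains some $\varepsilon$ with $0<\varepsilon<\gamma-\gamma'$. Take a finite Galois extension $K'|K$ containing $K_1(c)$, and $\theta$ as in (\ref{trace}). The element $\theta_1=\Tr_{K'|K_1}\theta$ has trace 1 over $K$, so $v\theta_1\le0$. Hence $\theta'=\theta/\theta_1$ has value $>-\varepsilon$ and trace 1 over $K_1$. For $y=\Tr_{K'|K_1}(\theta'c)$ we obtain
\[y-c=\sum_{\sigma\in\Gal(K'|K_1)}\sigma(\theta')\,(\sigma c-c)\;,\]
which has value $>\gamma-\varepsilon$.
\end{proof}

\subsection{Generators}

Let $C$ be an algebraically closed, nontrivially valued field, and $\cF|C$ a valued function field of transcendence degree 1. We call $z\in\cF$ a {\bf generator} if $\cF^h|C(z)^h$ is finite and unramified. This means that the residue field extension is separable and has the same degree as the field extension. A generator is a separating element of $\cF|C$.

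\begin{theorem}[Kuhlmann]\label{gen}
$\cF|C$ has a generator.
\end{theorem}
\begin{proof}
If $\cF|C$ is immediate, then $\cF^h=C(z)^h$ for some $z\in\cF$. This is the Henselian Rationality Theorem ([K1], [K4]).

Otherwise, since $vC$ is divisible and $Cv$ is algebraically closed, there are two possibilities. Either $\cF v=Cv$ and $v\cF=vC\oplus\Z vz$ for some $z\in\cF$. Or $v\cF=vC$ and $\cF v|Cv$ is a function field in one variable; then we let $z$ be a lift of a separating element. In both cases, $C(z)$ is defectless by the Generalized Stability Theorem ([K1], [K2]). So $\cF^h|C(z)^h$ is defectless, with ramification index 1 and separable residue field extension.
\end{proof}

If $z$ is a generator, then $\cO_{\cF^h}$ is finite \'etale over $\cO_{C(z)^h}$. Together with the universal property of henselizations, this gives the following {\bf lifting property}.

\smallskip\noindent
{\bf (L)} \ Let $S$ be a henselian local ring. Given a local homomorphism $\cO_{C(z)}\to S$ and an extension of its residue map to $\cF v$, there is exactly one local homomorphism $\cO_\cF\to S$ which is compatible with both.

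\subsection{Henselian functions on a disc}\label{SR}

Let $\Omega$ be an algebraically closed valued field with valuation ring $\cO$ and valuation ideal $\m$. We denote by $R$ the henselization of $\cO[Y]$ at the maximal ideal $(\m,Y)$, and set $R_\Omega=R\otimes_\cO\Omega$. The ring $R$ is flat over $\cO$, we have $R/YR=\cO$, and $R/\m R$ is a henselian discrete valuation ring with prime element $Y$.

For $y\in\m$ there is a unique local $\cO$-homomorphism $R\to\cO$ with $Y\mapsto y$, which we write as $f\mapsto f(y)$. In the same way we define $f(h)\in R$ for $h$ in the maximal ideal of $R$. Both maps extend to $R_\Omega$.

\begin{lemma}\label{R}
a) \ Every nonzero element of $R_\Omega$ has the form $eh$ with $e\in\Omega^\times$ and $h\in R\setminus\m R$. The value $ve$ is uniquely determined.

\noindent
b) \ If $g\in R$ and $g\equiv Y$ modulo $\m R$, then $g$ has exactly one zero in $\m$.
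\end{lemma}
\begin{proof}
The ring $R$ is a filtered union of local rings $A$ of \'etale $\cO[Y]$-algebras.

a) After scaling, the given element $f$ lies in such a ring $A$. Since $A/\m A$ is a domain, every $s\in A\setminus\m A$ is a nonzerodivisor for which $A/sA$ is flat over $\cO$ ([EGA], 11.3.7). The ring $A_{\m A}$ is local and essentially \'etale over the Gau\ss\ valuation ring $\cO[Y]_{\m\cO[Y]}$. So it is a valuation ring with value group $v\Omega$. Hence $sf=es'$ for some nonzero $e\in\cO$ and some $s,s'\in A\setminus\m A$.

Flatness of $A/sA$ gives $s'=sh$ with $h\in A$. Then $f=eh$ and $h\notin\m R$. If also $f=e'h'$ with $h'\in R$ and $ve'>ve$, then $h\in\m R$, a contradiction. This proves uniqueness.

b) Choose $A$ such that $g\in Y+\m A$. Then $dg/dY$ is a unit, so $A/gA$ is local and essentially \'etale over $\cO$, with the same residue field. As $\cO$ is henselian, there is exactly one local $\cO$-homomorphism $A/gA\to\cO$.
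\end{proof}

\section{Function fields of transcendence degree 1}\label{Sone}

In this section and the next, $K$, $N$, $K^*$ and $\iota$ are as in Theorem~\ref{Temb}. Note that $K^*$ has small traces. We let $\Omega$ be the algebraic closure of $K^*$ and use the notation of Section~\ref{SR}. We regard $\tilde K$ as a subfield of both $\tilde N$ and $\Omega$.

\subsection{Admissible embeddings}

\begin{lemma}\label{iota}
The map $\iota$ extends to an RV-embedding $\iota:\RV(\tilde N)\to\RV(\Omega)$ over $\RV(\tilde K)$. If $\tau\in G_{K^*}$ and $\tau'\in G_N$ agree on $\tilde K$, then $\tau\iota=\iota\tau'$.
\end{lemma}
\begin{proof}
By (E3), $\tilde Nv=Nv\otimes_{Kv}\widetilde{Kv}$. So the residue map of $\iota$ extends to an embedding $\tilde Nv\to\Omega v$ over $\widetilde{Kv}$. Together with the identity of $\RV(\tilde K)$, it defines a homomorphism on the group
\[U=(\tilde Nv)^\times\cdot\RV(\tilde K)\]
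of all leading terms with value in $v\tilde K$.

By (E2), we have $vN+v\tilde K=v\tilde N$ and $vN\cap v\tilde K=vK$. Therefore $U\cdot\RV(N)=\RV(\tilde N)$ and $U\cap\RV(N)=(Nv)^\times\cdot\RV(K)$. On this intersection our homomorphism agrees with $\iota$, so the two have a common extension. On values, this is the extension of an order embedding to the divisible hull, hence again an order embedding.

The equation $\tau\iota=\iota\tau'$ holds on $\RV(N)$ and on $\RV(\tilde K)$. Hence it holds on the field $\tilde Nv=Nv\cdot\widetilde{Kv}$, and so on all of $\RV(\tilde N)$.
\end{proof}

An embedding $\varphi$ of a subfield of $\tilde N$ in $\Omega$ will be called {\bf admissible} if $\rv\varphi(f)=\iota\rv f$ for all nonzero $f$ in its domain. Such an embedding preserves the valuation.

For the rest of this section we fix a field $L$ with $K\subseteq L\subseteq N$ which is relatively algebraically closed in $N$. We assume given an admissible embedding of $\tilde L$ over $\tilde K$ which sends $L$ into $K^*$, and we identify $\tilde L$ with its image. Further, we fix a function field $F|L$ of transcendence degree 1 with $F\subseteq N$, and set $\cF=F\tilde L$. We denote by $\mathcal A$ the set of all admissible embeddings of $\cF$ over $\tilde L$.

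Since $L$ is perfect, $N|L$ is regular. So for $\tau\in G_{K^*}$, the restriction of $\tau$ to $\tilde L$ extends to some $\tau'\in G_N$. The restriction of $\tau'$ to $\cF$ depends only on $\tau$, and we denote it again by $\tau$. It fixes $F$, and it preserves the valuation because $N$ is henselian. By Lemma~\ref{iota},
\[\tau*\varphi=\tau\circ\varphi\circ\tau^{-1}\]
defines an action of $G_{K^*}$ on $\mathcal A$. A fixed point of this action sends $F$ into $K^*$.

By Theorem~\ref{gen} we can choose a generator $z$ of $\cF|\tilde L$. We also choose a finite Galois extension $L'|L$ with $z\in FL'$.

\begin{lemma}\label{exist}
An element $\varphi\in\mathcal A$ is determined by $\varphi(z)$, and $\mathcal A$ is not empty.
\end{lemma}
\begin{proof}
The first assertion follows from (L). For the second, suppose that $y\in\Omega\setminus\tilde L$ satisfies
\begin{equation}\label{type}
\rv(y-c)=\iota\rv(z-c)\qquad\mbox{for all }c\in\tilde L\;.
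\end{equation}
Splitting polynomials into linear factors, we see that $z\mapsto y$ is an admissible embedding of $\tilde L(z)$. By (L), it extends to $\cF$ with the residue map prescribed by $\iota$. The extension is admissible, since $\RV(\cF)$ is generated by $\RV(\tilde L(z))$ and $(\cF v)^\times$. It remains to find $y$.

Suppose first that $v(z-c)$, $c\in\tilde L$, attains a maximum at some $c_0$. Choose $y$ with $\rv(y-c_0)=\iota\rv(z-c_0)$. For every $c$ we have $v(z-c)=\min\{v(z-c_0),v(c_0-c)\}$. So (\ref{type}) follows from Lemma~\ref{sum}.

Now suppose that there is no maximum. Then all values $v(z-c)$ lie in $v\tilde L$. We will find $y$ in the finite extension $K_1=K^*L'$ of $K^*$. By saturation, it suffices to satisfy (\ref{type}) for finitely many elements $c_1,\dots,c_n$.

Put $\gamma'=\max_iv(z-c_i)$, and choose $c\in\tilde L$ with $\gamma=v(z-c)>\gamma'$. Every $\tau\in G_{K_1}$ fixes $z$. Hence $v(z-\tau c)=\gamma$, and so $v(\tau c-c)\ge\gamma$. Lemma~\ref{approx} gives $y\in K_1$ with $v(y-c)>\gamma'$. Then $\rv(y-c_i)=\rv(c-c_i)=\iota\rv(z-c_i)$ for all $i$.
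\end{proof}

\subsection{Change of generator}

We fix some $\varphi_0\in\mathcal A$. The next lemma parametrizes a disc in $\mathcal A$ around $\varphi_0$. It also shows that on this disc, every generator is dominated by its linear term.

\begin{lemma}\label{disc}
Take $b\in\Omega^\times$ such that $vb>v(\varphi_0(z)-c)$ for all $c\in\tilde L$.

\noindent
a) \ There is an $\tilde L$-homomorphism $\Phi:\cF\to R_\Omega$ with $\Phi(z)=\varphi_0(z)+bY$ and
\begin{equation}\label{near}
\Phi(f)\in\varphi_0(f)\,\bigl(1+(\m R\cap YR)\bigr)\qquad\mbox{for all }f\in\cF^\times\;.
\end{equation}
For $y\in\m$, the map $\varphi_y:f\mapsto\Phi(f)(y)$ is the element of $\mathcal A$ which sends $z$ to $\varphi_0(z)+by$.

\noindent
b) \ For every generator $z'$ of $\cF|\tilde L$ there is $h\in Y+Y^2R$ such that
\[\Phi(z')=\varphi_0(z')+b\,\varphi_0\Bigl(\frac{dz'}{dz}\Bigr)\,h\;.\]
\end{lemma}
\begin{proof}
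a) For $c\in\tilde L$ we have
\[\varphi_0(z)+bY-c\in(\varphi_0(z)-c)(1+\m Y)\;.\]
So the substitution $z\mapsto\varphi_0(z)+bY$ defines $\Phi$ on $\tilde L(z)$, and (\ref{near}) holds there. In particular, we obtain a local homomorphism $\cO_{\tilde L(z)}\to R$. By (L), it extends to $\cO_\cF$ with the same residue map as $\varphi_0$.

Uniqueness in (L), applied to the henselian rings $R/\m R$ and $R/YR$, shows that $\Phi\equiv\varphi_0$ on $\cO_\cF$ modulo $\m R$ and modulo $YR$. Every element of $\cF^\times$ is the product of a unit of $\cO_\cF$ and an element of $\tilde L(z)^\times$. Hence $\Phi$ extends to $\cF$ and satisfies (\ref{near}). The assertion on $\varphi_y$ follows from (\ref{near}) and Lemma~\ref{exist}.

b) The element $\Phi(z')-\varphi_0(z')$ is nonzero, since $z$ is algebraic over $\tilde L(z')$ while $\Phi(z)$ is transcendental over $\Omega$. By Lemma~\ref{R},
\[\Phi(z')=\varphi_0(z')+eh_1\qquad\mbox{with }e\in\Omega^\times\mbox{ and }h_1\in YR\setminus\m R\;.\]
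Applying (\ref{near}) to $z'-c$, we find that $ve>v(\varphi_0(z')-c)$ for all $c\in\tilde L$. So part a) applies to $z'$ and $e$ in place of $z$ and $b$. It gives a homomorphism $\Phi'$ with $\Phi'(z')=\varphi_0(z')+eY$. As before, we write $\Phi'(z)=\varphi_0(z)+e'h_2$ with $h_2\in YR\setminus\m R$.

The homomorphisms $\Phi$ and $f\mapsto\Phi'(f)(h_1)$ agree on $\tilde L(z')$. Both send $\cO_\cF$ locally into $R$, with the same residue map. By (L) for the generator $z'$, they are equal. Evaluating at $z$ gives
\[bY=e'\,h_2(h_1)\;.\]
Let $n_1,n_2\ge1$ be the orders of the images of $h_1,h_2$ in the discrete valuation ring $R/\m R$. The image of $h_2(h_1)$ is nonzero and has order $n_1n_2$. By Lemma~\ref{R} we have $ve'=vb$, and therefore $n_1n_2=1$. Thus $h_1=uh$ with $u\in\cO^\times$ and $h\in Y+Y^2R$.

Finally, the derivations $\frac{d}{dY}\circ\Phi$ and $b\,\Phi\circ\frac{d}{dz}$ agree on $\tilde L(z)$, hence on its separable extension $\cF$. Applying them to $z'$ and setting $Y=0$, we obtain $eu=b\,\varphi_0(dz'/dz)$.
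\end{proof}

\subsection{A fixed point}

\begin{proposition}\label{fix}
There is $\varphi\in\mathcal A$ with $\varphi(F)\subseteq K^*$.
\end{proposition}
\begin{proof}
Choose a finite Galois extension $K'|K^*$ containing $\varphi_0(FL')$, and let $H$ be its Galois group. The action of $G_{K^*}$ on $FL'$ factors through $H$, and $\tau*\varphi_0$ depends only on the image of $\tau$ in $H$. We set
\[\delta=\min_{\sigma\in H}\,v\bigl((\sigma*\varphi_0)(z)-\varphi_0(z)\bigr)\;.\]
If $\delta=\infty$, then $\varphi_0$ is a fixed point by Lemma~\ref{exist}. So assume that $\delta$ is finite.

Since all $\sigma*\varphi_0$ are admissible, $\delta>v(\varphi_0(z)-c)$ for all $c\in\tilde L$. As $vK^*$ is $p$-divisible and $K^*$ is saturated, there is a nonzero $\pi\in K^*$ of value $\varepsilon>0$ such that
\[\delta-2\varepsilon>v(\varphi_0(z)-c)\qquad\mbox{for all }c\in\tilde L\;.\]
We apply Lemma~\ref{disc} with an element $b$ of value $\delta-2\varepsilon$. Then
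\[\sigma*\varphi_0=\varphi_{y_\sigma}\qquad\mbox{with }y_\sigma\in\pi^2\cO\qquad(\sigma\in H)\;.\]

Choose a separating element $x$ of $F|L$, and put $\mu=dz/dx\in(FL')^\times$ and $\mu_\sigma=\varphi_0(\sigma\mu)$. Each $\sigma z$ is a generator, and $d(\sigma z)/dz=\sigma\mu/\mu$. By Lemma~\ref{disc}, there are $h_\sigma\in Y+Y^2R$ such that
\begin{equation}\label{lin}
\varphi_y(\sigma z)=\varphi_0(\sigma z)+b\,\frac{\mu_\sigma}{\mu_1}\,h_\sigma(y)\qquad\mbox{for all }y\in\m\;.
\end{equation}
Moreover, $\sigma(\mu_1)=(\sigma*\varphi_0)(\sigma\mu)=\varphi_{y_\sigma}(\sigma\mu)$. So (\ref{near}) yields
\begin{equation}\label{mu}
\sigma(\mu_1)\in\mu_\sigma\,(1+\pi^2\cO)\;.
\end{equation}
In particular, $v\mu_\sigma=v\mu_1$.

Now take $\theta\in K'$ with $\Tr_{K'|K^*}\theta=1$ and $v\theta>-\varepsilon$. For $\varphi\in\mathcal A$ we define
\[w(\varphi)=\sum_{\sigma\in H}\sigma\Bigl(\frac{\theta}{\mu_1}\Bigr)\bigl(\varphi(\sigma z)-\sigma\varphi_0(z)\bigr)\;.\]
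Reindexing the sum shows that
\begin{equation}\label{equiv}
w(\tau*\varphi)=\tau\,w(\varphi)\qquad\mbox{for all }\tau\in G_{K^*}\;.
\end{equation}
We will show that $w$ has exactly one zero in $\mathcal D=\{\varphi_y\mid y\in\pi\m\}$, and that $\mathcal D$ is stable under $G_{K^*}$. By (\ref{equiv}), this zero is then a fixed point.

Put $a_\sigma=\sigma(\theta)\mu_\sigma/\sigma(\mu_1)$. By (\ref{mu}) and the choice of $\theta$,
\[\pi a_\sigma\in\m\qquad\mbox{and}\qquad\sum_{\sigma\in H}a_\sigma\in1+\m\;.\]
Since $\sigma\varphi_0(z)=\varphi_{y_\sigma}(\sigma z)$, equation (\ref{lin}) gives $w(\varphi_{\pi y})=(b\pi/\mu_1)\,g(y)$ for all $y\in\m$, where
\[g=\pi^{-1}\sum_{\sigma\in H}a_\sigma\bigl(h_\sigma(\pi Y)-h_\sigma(y_\sigma)\bigr)\;.\]
We have $h_\sigma(\pi Y)\in\pi Y+\pi^2R$ and $h_\sigma(y_\sigma)\in\pi^2\cO$. Hence $g\in R$ and $g\equiv Y$ modulo $\m R$. By Lemma~\ref{R}, $w$ has exactly one zero in $\mathcal D$.

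Finally, take $\tau\in G_{K^*}$ and $y\in\pi\m$. By (\ref{lin}), the element
\[(\tau*\varphi_y)(z)-(\tau*\varphi_0)(z)=\tau\bigl(\varphi_y(\tau^{-1}z)-\varphi_0(\tau^{-1}z)\bigr)\]
has value $vb+vy$. Also, $(\tau*\varphi_0)(z)\in\varphi_0(z)+b\pi^2\cO$. Therefore $(\tau*\varphi_y)(z)\in\varphi_0(z)+b\pi\m$. By Lemma~\ref{exist}, this shows that $\tau*\varphi_y\in\mathcal D$.
\end{proof}

\section{Proof of the embedding theorem}\label{Semb}

\proofof{Theorem~\ref{Temb}}
Consider the pairs $(L,j)$ where $K\subseteq L\subseteq N$, the field $L$ is relatively algebraically closed in $N$, and $j$ is an admissible embedding of $\tilde L$ over $\tilde K$ with $j(L)\subseteq K^*$. By (E1), $(K,{\rm id})$ is such a pair. By Zorn's Lemma there is a maximal one, and we have to show that $L=N$ for it.

Suppose not. Take $x\in N\setminus L$, and let $E$ be the relative algebraic closure of $L(x)$ in $N$. We identify $\tilde L$ with $j(\tilde L)$, and note that $E\tilde L=E\otimes_L\tilde L$. We look for elements $x_f\in K^*$, $f\in E$, such that $f\mapsto x_f$ is an $L$-homomorphism and
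\[\rv\Bigl(\sum_ic_ix_{f_i}\Bigr)=\iota\rv\Bigl(\sum_ic_if_i\Bigr)\]
whenever $c_i\in\tilde L$, $f_i\in E$ and $\sum_ic_if_i\ne0$. These are at most $|N|$ first order conditions over $K^*$. Any finitely many of them involve only a function field $F$ with $L(x)\subseteq F\subseteq E$, so they are satisfiable by Proposition~\ref{fix}. By saturation, we obtain an admissible embedding of $E\tilde L$ over $\tilde L$ which sends $E$ into $K^*$.

Extend it to an embedding $j'$ of $\tilde E$ in $\Omega$. This preserves the valuation, because $E\tilde L$ is henselian. We claim that $j'$ is admissible.

By (E2) and (E3), the henselian field $N\tilde K$ has divisible value group and algebraically closed residue field. Since $N|E$ is regular, $E\tilde K$ is relatively algebraically closed in $N\tilde K$. By Hensel's Lemma, it follows that the residue field of $E\tilde K$ is separably closed. It also follows that every element of $E\tilde K$ is an $\ell$-th power, for each prime $\ell\ne p$.

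Thus every element of $\RV(\tilde E)$ has a $p^k$-th power in $\RV(E\tilde K)$, for some $k$. On the latter group $j'$ induces $\iota$, and $\RV(\Omega)$ has no $p$-torsion. This proves the claim. So $(E,j')$ is a larger pair, a contradiction. \qed

\begin{corollary}\label{ec}
Let $K$ and $N$ be as in Theorem~\ref{Temb}. If $vK$ is existentially closed in $vN$ and $Kv$ is existentially closed in $Nv$, then $(K,v)$ is existentially closed in $(N,v)$.
\end{corollary}
\begin{proof}
By saturation, there are embeddings $vN\to vK^*$ over $vK$ and $Nv\to K^*v$ over $Kv$. It suffices to find an RV-embedding over $\RV(K)$ which induces them.

Again by saturation, we only have to define it on the preimage in $\RV(N)$ of a group $\Delta$ with $vK\subseteq\Delta\subseteq vN$ and $\Delta/vK$ finitely generated. By (E2), this quotient is free. So the preimage is the direct product of $(Nv)^\times\cdot\RV(K)$ and a free abelian group. On the first factor the map is prescribed. We send a basis of the second factor to arbitrary leading terms of the required values.
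\end{proof}

\section{Proof of the main theorems}\label{Smain}

We will use the following observation several times. If $k$ is a perfect field with small absolute Galois group and $k\prec k_1$, then $\tilde k_1=k_1\tilde k$. Indeed, one sentence with parameters lists all extensions of a given degree. Now let $k_1\subseteq k_2$ both be elementary extensions of $k$. As $k_2$ is linearly disjoint from $\tilde k$ over $k$, it is linearly disjoint from $\tilde k_1$ over $k_1$. Thus,
\begin{equation}\label{reg}
k_2|k_1\mbox{ is regular, and }\tilde k_2=k_2\tilde k_1\;.
\end{equation}

\begin{lemma}\label{models}
Assume that $K$ satisfies {\rm (P)}. Let $K_1\subseteq K_2$ be valued fields which are both elementary extensions of $K$. Then $K_2|K_1$ satisfies {\rm (E2)} and {\rm (E3)}. Moreover, $vK_1$ is existentially closed in $vK_2$, and $K_1v$ is existentially closed in $K_2v$.
\end{lemma}
\begin{proof}
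Since $vK$ has finite rational rank, $vK/n\,vK$ is finite for every $n\ge1$. Hence the torsion free groups $vK_i/vK$ are divisible. So $vK_2/vK_1$ is a quotient of $\Q$-vector spaces, which proves (E2).

The group $vK$ is archimedean and dense. By Robinson and Zakon [RZ], its theory is model complete after adding predicates for divisibility by each $n$. As $vK_1$ is pure in $vK_2$, it is existentially closed in $vK_2$.

The field $Kv$ is perfect with procyclic absolute Galois group, so (E3) follows from (\ref{reg}). If $Kv$ is finite, then $K_1v=K_2v$. Otherwise $Kv$ is pseudo algebraically closed, and so is $K_1v$. Such a field is existentially closed in each of its regular extensions ([FJ], \S\S11.2 and 11.3).
\end{proof}

\begin{proposition}\label{wild}
Assume that $K$ satisfies {\rm (P)}, and take $K\prec K_1$. Then $P=\Gal(\tilde K_1|K_1\tilde K)$ is a pro-$p$ group.

If $N|K_1$ is algebraic and $N\cap K_1\tilde K=K_1$, then $\RV(N)=\RV(K_1)$. Further, there is a valued field embedding of $N$ over $K$ in an elementary extension $K_2$ of $K_1$ which induces the inclusion $\RV(K_1)\subseteq\RV(K_2)$.
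\end{proposition}
\begin{proof}
By Lemma~\ref{models}, applied to $K\subseteq K_1$, the henselian field $K_1\tilde K$ has divisible value group and algebraically closed residue field. So $P$ acts trivially on $\RV(\tilde K_1)=\RV(K_1\tilde K)$, and by ramification theory it is a pro-$p$ group.

The subgroup $P$ is normal in $G_{K_1}$, and the assumption on $N$ says that $G_NP=G_{K_1}$. Hence $\RV(N)$ is fixed elementwise by $G_{K_1}$. By Lemma~\ref{inv}, $\RV(N)=\RV(K_1)$. Therefore $N|K$ satisfies (E2) and (E3). It satisfies (E1) because $N\cap\tilde K\subseteq K_1\cap\tilde K=K$.

Now take an $|N|^+$-saturated elementary extension $K_2$ of $K_1$. By Lemma~\ref{Ptr}, we can apply Theorem~\ref{Temb} with $K^*=K_2$ and with the inclusion as $\iota$.
\end{proof}

\proofof{Theorem~\ref{Tsmall}}
Assume that $G_K$ is small. Let $K_1\subseteq K_2$ be models of the theory of $K$ with constants, that is, elementary extensions of $K$. By Lemma~\ref{Ptr}, $K_1$ has small traces. By (\ref{reg}), $K_2|K_1$ satisfies (E1). Lemma~\ref{models} and Corollary~\ref{ec} now show that $K_1$ is existentially closed in $K_2$. By Robinson's Test, the theory is model complete.

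Assume next that $K$ has infinitely many extensions of some degree $n$. Take a $|K|^+$-saturated elementary extension $K_1$. By saturation, there is an irreducible polynomial of degree $n$ over $K_1$ which has no root in $K_1K'$, for any extension $K'|K$ of degree $n$. Since $\Gal(K_1\tilde K|K_1)=G_K$, it has no root in $K_1\tilde K$. So in the exact sequence
\[1\longrightarrow P\longrightarrow G_{K_1}\longrightarrow G_K\longrightarrow1\]
the pro-$p$ group $P$ is nontrivial.

By Lemma~\ref{Ptr}, $G_K$ has $p$-cohomological dimension at most 1. Hence the sequence splits ([Se], I.3.4, Proposition~16). Let $N$ be the fixed field of a closed complement of $P$. (This is analogous to the construction of purely wild extensions in [KPR].) Then $N$ is a proper algebraic extension of $K_1$, and $N\cap K_1\tilde K=K_1$.

Let $j:N\to K_2$ be the embedding given by Proposition~\ref{wild}. Then $j(N)$ is a proper algebraic extension of $j(K_1)$ inside $K_2$, which proves the second assertion. Both $j(K_1)$ and $K_2$ are elementary extensions of $K$, but $j(K_1)$ is not existentially closed in $K_2$, even as a ring. So $K$ is not model complete with constants, and it is not model complete in the language of rings with constants either. \qed

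\proofof{Theorem~\ref{Tdioph}}
We write the proof in characteristic 0. In characteristic $p$, replace $X^p-a/b$ by $X^p-X-(a-b)$.

First let $K'|K$ be a finite Galois extension. The kernel of $Q(K)\to Q(K')$ is the first cohomology of a finite group with finite coefficients, so it is finite. That finitely many given elements of $K$ represent this kernel is a first order statement. Hence for $K\prec K_1$, the kernel of $Q(K_1)\to Q(K_1\tilde K)$ lies in the image of $Q(K)$.

Let $\psi$ be an existential formula defining $D$, and assume that $D$ has infinite image in $Q(K)$. In a $|K|^+$-saturated elementary extension $K_1$ there is an element $a$ which satisfies $\psi$ and whose class does not come from $Q(K)$.

Take any $b\in K^\times$. By the first paragraph, $X^p-a/b$ has no root in $K_1\tilde K$. So a root generates an extension $N|K_1$ of degree $p$ with $N\cap K_1\tilde K=K_1$. The existential sentence
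\[\exists x\,\exists y\;\bigl(\psi(x)\wedge x=by^p\bigr)\]
holds in $N$. By Proposition~\ref{wild} it holds in an elementary extension of $K$, and hence in $K$. So $D$ meets the class of $b$.

The last assertion of the theorem follows because $Q(\Q_p^{\rm ab})$ is infinite, as the next proof shows. \qed

\proofof{Theorem~\ref{Tab}}
Suppose that $K$ is finitely ramified, and let $K_1\subseteq K_2$ be elementary extensions of $K$. Their value groups are $\Z$-groups with the same least positive element, so $vK_1\prec vK_2$. The last paragraph of the proof of Lemma~\ref{models} shows that the theory of $Kv$ with constants is model complete, so $K_1v\prec K_2v$. By the theorem of Ershov and Ziegler (see [ADJ]), an extension of finitely ramified henselian fields of characteristic 0 is elementary if the extensions of value groups and of residue fields are. Hence $K_1\prec K_2$.

Suppose now that $K$ is infinitely ramified. Let $K_0$ be the finite extension of $\Q_p$ over which $K$ is assumed to be Galois. A $p$-adic Lie extension with infinite inertia group is deeply ramified, by a theorem of Sen ([CG], Theorem~2.13).

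If $K|K_0$ is abelian, then by local class field theory its Galois group is finitely generated, and its inertia group has an open pro-$p$ subgroup. So its maximal pro-$p$ subextension is a $p$-adic Lie extension with infinite inertia group. Algebraic extensions of deeply ramified fields are deeply ramified. Thus $K$ satisfies (P) in both cases.

In both cases, there is also a number $r$ such that every open subgroup of $\Gal(K|K_0)$ is topologically generated by $r$ elements. For a finite extension $K'$ of $K_0$ inside $K$, the kernel of $Q(K')\to Q(K)$ is $H^1(\Gal(K|K'),\mu_p(K))$. This has dimension at most $r$ over $\F_p$. On the other hand, $Q(K')$ has dimension greater than $[K':\Q_p]$, and these degrees are unbounded. So $Q(K)$ is infinite.

Every class in $Q(K)$ becomes trivial in an extension of degree at most $p$, and each finite extension kills only finitely many classes. Therefore $G_K$ is not small. By Theorem~\ref{Tsmall} and the end of its proof, $K$ is not model complete, in either language, with or without constants. \qed

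\end{document}
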